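\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Discrete weights whose recurrence coefficients satisfy
equations of Painlev\'e type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which weights $w_ka^k$ on the lattice $\N$ the recurrence
coefficients of the orthogonal polynomials satisfy equations of Painlev\'e
type. By this we mean an algebraic difference equation in the degree $n$, or
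algebraic differential equations in $a$ whose order and degree are bounded in
$n$. The two properties are equivalent for every weight. For holonomic
sequences $w_k$, their quotients and two further classes, we prove that they
hold if and only if, for some $m$, the ratio $w_{k+m}/w_k$ is eventually a
rational function of $k$. In these classes a Pearson equation is therefore
necessary as well as sufficient.
\end{abstract}

\section{Introduction}

The recurrence coefficients for a semi-classical weight typically solve
discrete Painlev\'e equations in the degree and continuous ones in a parameter
of the weight. This has been established for a long list of weights, always
starting from a Pearson equation. In this paper we prove a converse. In a large
class of discrete weights, which contains all holonomic ones, only the
semi-classical weights can lead to a Painlev\'e equation or to an analogue of
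any higher order.

The rest of the introduction reviews the known results on discrete
semi-classical weights and collects the facts on functional equations and
partitions that we need. Section~2 contains the two main theorems and their
proofs. Examples and the questions that remain open are in Section~3.

\subsection{Orthogonal polynomials for semi-classical weights}

By a \emph{weight} we mean a sequence $w=(w_k)$ of positive numbers, indexed by
$\N=\{0,1,2,\ldots\}$, such that $f(a)=\sum_k w_ka^k$ has a radius of
convergence $a_*>0$. For $0<a<a_*$ the monic polynomials determined by
\[ \sum_{k=0}^\infty P_n(k)P_l(k)\,w_ka^k=0,\qquad n\ne l, \]
satisfy $xP_n=P_{n+1}+b_nP_n+a_n^2P_{n-1}$, with $a_0^2=0$. Put $D=a\,d/da$ and
$\Delta_n=\det(D^{i+j}f)_{0\le i,j<n}$. The classical formulas
\begin{equation}\label{hankel}
a_n^2=\frac{\Delta_{n+1}\Delta_{n-1}}{\Delta_n^2}=D^2\log\Delta_n,\qquad
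b_n=D\log\frac{\Delta_{n+1}}{\Delta_n}
\end{equation}
show that the recurrence coefficients are analytic on $[0,a_*)$ and solve the
Toda system (see \cite{VA})
\begin{equation}\label{toda}
Da_n^2=a_n^2(b_n-b_{n-1}),\qquad Db_n=a_{n+1}^2-a_n^2 .
\end{equation}

We call $w$ \emph{semi-classical} if there are an integer $m\ge1$ and a rational
function $r$ such that
\begin{equation}\label{pearson}
w_{k+m}=r(k)\,w_k\qquad\text{for all large }k.
\end{equation}
For $m=1$ this is the discrete Pearson equation, where finitely many masses may
be changed. For $m>1$ it is one and the same Pearson equation on the $m$
lattices $m\N+j$. After rescaling, the case $m=2$ is a bi-lattice in the sense
of Smet and Van Assche \cite{SVA}.

For continuous semi-classical weights the relation with the Painlev\'e equations
was developed by Magnus \cite{Magnus}. On the lattice, Filipuk and Van Assche
\cite{FVA} related the generalized Charlier weight $w_k=1/((\beta)_kk!)$ to the
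fifth Painlev\'e equation. They asked whether more complicated weights lead to
Painlev\'e equations or to equations of higher order. The generalized Meixner
weights also give the fifth equation \cite{BFVA,Clarkson}, and
$(\alpha)_k(\beta)_k/((\gamma)_kk!)$ gives the sixth \cite{FVA18}. The
Laguerre--Freud structure of general hypergeometric weights is studied in
\cite{Manas}, and \cite{DFS} is a recent contribution to the identification of
the discrete equations. The problem of classifying the weights that lead to
discrete Painlev\'e equations was posed by Filipuk and Smet \cite{FS}.

All these papers go from the weight to the equation. The classical
characterizations of semi-classical weights, such as \cite{BLN}, assume an
equation for the polynomials in the variable $x$. We know of no earlier
characterization that assumes only some unspecified algebraic equation for the
recurrence coefficients.

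\subsection{Holonomic sequences and functional equations}

A sequence is \emph{holonomic} if it satisfies a nontrivial linear recurrence,
of any order, with polynomial coefficients. For $w$ this is the same as saying
that $f$ satisfies a linear differential equation with polynomial coefficients.
We call a weight \emph{regular} if it has at least one of the following
properties.
\begin{itemize}
\item[(R1)] For large $k$ we have $w_k=w^{(1)}_k/w^{(2)}_k$, where $w^{(1)}$ and
$w^{(2)}$ are holonomic.
\item[(R2)] There are polynomials $p_0,\ldots,p_s$, not all zero, such that
$\sum_ip_i(a)f(q^ia)=0$ for some $q\in\C^*$ which is not a root of unity, or
$\sum_ip_i(a)f(a^{q^i})=0$ for some integer $q\ge2$.
\item[(R3)] For large $k$ we have $w_k/w_{k-1}=\psi(k)$, where $\psi$ is
analytic and bounded by a power of $|x|$ in a slit domain
$\{|x|>x_0\}\setminus(-\infty,0)$.
\end{itemize}

Let $\cS$ be the ring of complex sequences, where two sequences are identified
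if they agree for large $n$. Let $T$ be the shift, and let $\nu$ be the sequence
$(n)_{n\in\N}$. Then $\C(\nu)\subset\cS$. The first result we quote describes
the Picard--Vessiot ring of a linear recurrence.

\begin{theorem}{\rm\cite[Cor.~1.16, Prop.~4.1]{vdPS}, \cite[\S2--3]{Wibmer}}\label{PV}
Any finite set of holonomic sequences lies in a finitely generated
$\C(\nu)$-algebra $\cR=T\cR\subset\cS$ with the following properties. Every
element of $\cR$ is holonomic. For some $m\ge1$ the indicator $\iota$ of $m\N$
belongs to $\cR$, and $\cR_0=\iota\cR$ is an integral domain whose only
$T^m$-stable ideals are $0$ and $\cR_0$.
\end{theorem}

\begin{theorem}{\rm\cite{ADH}}\label{ADH}
A power series which satisfies one of the equations in {\rm(R2)} and also a
nontrivial algebraic differential equation over $\C(a)$ is a rational function.
\end{theorem}

\begin{theorem}{\rm(Ritt--Raudenbush, \cite[Ch.~VII]{Kaplansky})}\label{RR}
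In a differential $\C$-algebra generated by finitely many elements and their
derivatives, and hence in any localization of it, every radical differential
ideal is a finite intersection of prime differential ideals.
\end{theorem}

\subsection{Partitions}

Let $H_\lambda$ be the product of the hook lengths of a partition $\lambda$. For
$j\in\Z$ put $M_j(\lambda)=\{j+\lambda_i-i:i\ge1\}$. These are exactly the sets
obtained from $\{k\in\Z:k<j\}$ by removing finitely many integers and adding
equally many others. We say that they have \emph{charge} $j$. The following
facts are standard \cite[Ch.~I, in particular \S1, Examples 1 and 8]{Macdonald}.
\begin{itemize}
\item[(P1)] $H_\lambda$ divides $|\lambda|!$, and
$\sum_{|\lambda|=k}H_\lambda^{-2}=1/k!$.
\item[(P2)] Let $\lambda$ have at most $N$ parts and put $k_i=\lambda_i+N-i$ for
$1\le i\le N$. The hook lengths, together with the differences $k_i-k_j$ for
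$i<j$, form the multiset $\bigcup_i\{1,\ldots,k_i\}$.
\item[(P3)] At most $|\lambda|/p$ hook lengths are divisible by $p$. Equality
holds (that is, the $p$-core is empty) if and only if
\[ M_j(\lambda)=\bigcup_{n=j}^{j+p-1}\bigl(n+pM_0(\mu^{(n)})\bigr) \]
for some partitions $\mu^{(n)}$, which can be arbitrary. The hook lengths
divisible by $p$ are then $p$ times the hook lengths of the $\mu^{(n)}$.
\end{itemize}

\section{Main results}

Our first theorem says that the various ways in which recurrence coefficients
might satisfy a closed equation all amount to the same thing. The polynomials in
its statement have complex coefficients.

\begin{theorem}\label{equiv}
For every weight the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] There is an integer $d$ such that, for each large $n$, the function
$y=a_n^2$ satisfies an equation $F_n(a,y,y',\ldots,y^{(d)})=0$, where $F_n$ is a
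nonzero polynomial of degree at most $d$.
\item[\rm(a$'$)] The same holds for $y=b_n$.
\item[\rm(b)] For uncountably many $a\in(0,a_*)$ there are an integer $s$ and a
nonzero polynomial $F_a$ such that
$F_a(n,a_n^2,b_n,\ldots,a_{n+s}^2,b_{n+s})=0$ for all large $n$.
\item[\rm(c)] There is a nonzero polynomial $G$ such that
$G(a_n^2,b_n,\ldots,a_{n+s}^2,b_{n+s})=0$ identically in $a$ for all large $n$.
\item[\rm(d)] There is a nonzero polynomial $Q$ such that
$Q(y,Dy,\ldots,D^dy)=0$ for $y=a_n^2$ and for $y=b_n$, for all $n\in\N$.
\end{itemize}
\end{theorem}

We say that $w$ is \emph{of Painlev\'e type} if these conditions hold.

\begin{remark}
The definition is deliberately generous, since this makes the converse below
stronger. In (a) the dependence of $F_n$ on $n$ is arbitrary, and the Painlev\'e
property is not required. Suppose for instance that $y_n(t)$ solves a Painlev\'e
equation with any parameters, that $a$ is a fixed rational function of $t$, and
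that $b_n$ is rational in $t,y_n,y_n'$ of degree bounded in $n$, as in
\cite{FVA}. Then $a$, $b_n$ and the first two derivatives of $b_n$ are four
rational functions of bounded degree in three variables, so (a$'$) holds. The
same count applies to systems of higher order.
\end{remark}

\begin{theorem}\label{main}
Every semi-classical weight is of Painlev\'e type. Conversely, every regular
weight of Painlev\'e type is semi-classical.
\end{theorem}

\begin{corollary}\label{cor}
Let $w$ be regular and not semi-classical. Then, for all but countably many
$a$, the sequences $(n)_n$, $(a_{n+j}^2)_n$ and $(b_{n+j})_n$, $j\in\N$, are
algebraically independent over $\C$.
\end{corollary}

The converse has two main steps. In Section~\ref{sec:hol} we follow the poles of
the Taylor coefficients of $a_n^2$ for a generic value of $n$, and find that $w$
is hypergeometric on each residue class modulo some $m$. Different classes could
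still carry different Pearson equations. To exclude this we construct in
Section~\ref{sec:def}, by reduction modulo primes, a deformation of the weight
which preserves the differential equation. In Section~\ref{sec:int} we show that
the deformed weight would have poles which the equation does not allow.

\subsection{The Toda system}

Here we prove Theorem~\ref{equiv}. The implications (c)$\Rightarrow$(b) and
(d)$\Rightarrow$(a),(a$'$) are clear.

Let $\cA=\C[U_j^{\pm1},B_j:j\in\Z]$. It carries the shift $T$, which raises all
indices by one, and the derivation
\[ DU_j=U_j(B_j-B_{j-1}),\qquad DB_j=U_{j+1}-U_j . \]
Let $I$ consist of the elements which vanish identically in $a$ under the
substitution $U_j=a_{n+j}^2$, $B_j=b_{n+j}$, for all large $n$. By \eqref{toda}
this is a radical differential ideal, and $TI=I$. Condition (c) says that
$I\ne0$.

\medskip\noindent\emph{Each of {\rm(a)} and {\rm(a$'$)} implies {\rm(c)}.}
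After rewriting the equations in terms of $D$, we have a fixed finite set of
monomials in $a,y,Dy,\ldots,D^dy$ which become linearly dependent over $\C$ for
each large $n$. So their Wronskian with respect to $D$ vanishes. For an
indeterminate $y$ the monomials are linearly independent, and the Wronskian is a
power of $a$ times a nonzero polynomial in $y,Dy,\ldots$ with constant
coefficients. Substituting $y=U_0$, or $y=B_0$, in this polynomial gives an
element of $I$. It is not zero, because each further derivative of $U_0$ or
$B_0$ involves a new variable from the list $U_0,B_0,U_1,B_1,\ldots$.

\medskip\noindent\emph{{\rm(b)} implies {\rm(c)}.}
There are $s,d,n_0$ such that, for uncountably many $a$, the relation has degree
at most $d$, holds for $n\ge n_0$, and involves only $n$ and
$\xi_n=(a_{n+i}^2,b_{n+i})_{0\le i<s}\in\C^{2s}$. The nonzero polynomials
$F(j,\xi)$ of degree at most $d$ form, up to scalars, a projective space of some
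dimension $N$. For a given $F$, at most $d$ of the polynomials $F(j,\cdot)$
vanish identically. So the equations $F(j,\xi^{(j)})=0$, $1\le j\le L$, define a
set of codimension at least $L-d$ in $\C^{2sL}$. If $L>N+d$, the union of these
sets over all $F$ lies in a hypersurface $G=0$. Taking $F(j,\xi)=F_a(n+js,\xi)$,
we get $G(\xi_{n+s},\ldots,\xi_{n+Ls})=0$ for $n\ge n_0$ and uncountably many
$a$. By analyticity this holds for all $a$.

\medskip\noindent\emph{{\rm(c)} implies {\rm(d)}.}
The Toda equations can be solved for the next variable in either direction.
Hence $\cA$ is a localization of the differential algebra generated by $U_0$ and
$B_0$. By Theorem~\ref{RR}, the ideal $I$ is the intersection of finitely many
minimal primes, which are differential ideals. They are permuted by $T$, so some
power $S=T^m$ fixes each of them. Let $\mathfrak q$ be one of them and let $K$
be the fraction field of $\cA/\mathfrak q$. We claim that $K$ has finite
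transcendence degree over $\C$.

The space $\Omega$ of K\"ahler differentials of $K$ over $\C$ is a left module
over the Euclidean ring $K[D]$ of differential operators, with $D\,dg=d\,Dg$. It
is generated by $dU_0$ and $dB_0$. Since $\mathfrak q\ne0$, there is a
nontrivial differential relation between $U_0$ and $B_0$ in $K$. Applying $d$ to
such a relation of least degree shows that $\Omega$ has rank at most one.

Suppose that the rank is one. Then $\Omega$ modulo torsion is free on one
generator $\eta$, which is unique up to a factor in $K^*$. Define the order of
$L\eta$ as the order of the operator $L$. Since $S$ maps generators to
generators, it preserves the order. So the order of $dU_j$ is periodic in $j$,
and we choose $j$ for which it is largest. This $dU_j$ is not a torsion element.
Otherwise all $dU_i$ would be torsion, and so would $dB_0$, because
$D\,dB_0=dU_1-dU_0$. In the identity
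\[ D^2\bigl(U_j^{-1}dU_j\bigr)=dU_{j+1}-2\,dU_j+dU_{j-1} \]
the left side now has larger order than the right side, a contradiction.

Thus $\Omega$ is a finitely generated torsion module. It has finite dimension
over $K$, which proves the claim. It follows that $U_0$ and $B_0$ satisfy
differential equations with constant coefficients modulo each $\mathfrak q$. The
product of these equations is satisfied by $a_n^2$ and $b_n$ for all $n$ from
some $n_0$ on. By \eqref{toda} the finitely many remaining coefficients lie in
the differential field generated by $a_{n_0}^2$ and $b_{n_0}$, which has finite
transcendence degree. Multiplying by their equations gives $Q$. \qed

\subsection{Semi-classical weights}

The first half of Theorem~\ref{main} rests on the usual structure relation
(compare \cite{SVA,Manas}) and is included for completeness. Put $w_k=0$ for
$k<0$. By \eqref{pearson} there are nonzero polynomials $\sigma,\tilde\sigma$,
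of degree at most $d$ say, such that $\sigma(k)w_k=\tilde\sigma(k)w_{k+m}$ for
all $k\in\Z$. Indeed, we may let both vanish at the finitely many exceptional
$k$. For a polynomial $g$ we get
\[ \sum_k\sigma(k)P_n(k+m)g(k)\,w_ka^k
 =a^{-m}\sum_kP_n(k)\,(\tilde\sigma g)(k-m)\,w_ka^k , \]
and this vanishes if $\deg g<n-d$. So $\sigma(x)P_n(x+m)$ is a linear
combination of $P_{n-d},\ldots,P_{n+d}$. For large $n$ the recurrence relation
then gives
\[ \sigma(x)P_n(x+m)=A_1P_n+A_2P_{n-1},\qquad
   \sigma(x)P_{n-1}(x+m)=A_3P_n+A_4P_{n-1}, \]
with polynomials $A_i(x)$ of degree at most $d+1$, not all zero. Put
$y=P_{n-1}/P_n$. Then $y(x+m)(A_1+A_2y(x))=A_3+A_4y(x)$, so the functions
\begin{equation}\label{dep}
x^i,\quad x^iy(x),\quad x^iy(x+m),\quad x^iy(x)y(x+m),\qquad 0\le i\le d+1,
\end{equation}
are linearly dependent. Hence all maximal minors of the matrix of their Laurent
coefficients at infinity vanish. Since
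\[ y(x)=\cfrac{1}{x-b_{n-1}-\cfrac{a_{n-1}^2}{x-b_{n-2}-\cdots}}\ , \]
each minor is, for large $n$, a fixed polynomial in
$b_{n-1},a_{n-1}^2,b_{n-2},\ldots$.

These polynomials are not all zero. The function
$y(x)=\int_0^1dt/(x-t)=\log(x/(x-1))$ has a continued fraction of the same form,
and continuation around $x=1$ and $x=-m$ shows that for this $y$ the functions
\eqref{dep} are linearly independent. Thus condition (c) holds. \qed

\subsection{The expansion at $a=0$}

For a sequence $\rho=(\rho_j)_{j\in\Z}$ in a field of characteristic zero,
define the formal series
\begin{equation}\label{tau}
\tau_j(\rho;a)=\sum_\lambda\frac{a^{|\lambda|}}{H_\lambda^2}
\prod_{(i,l)\in\lambda}\rho_{j+l-i},\qquad
u_j=D^2\log\tau_j,\qquad \phi(\rho;a)=\frac{\tau_1}{\tau_0}.
\end{equation}
Here $(i,l)$ is the cell in row $i$ and column $l$. The $\tau_j$ are
hypergeometric tau functions in the sense of Orlov and Scherbin \cite{OS}. If
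$\rho_k=h_k/h_{k-1}$, then the term of $\tau_j$ belonging to $M=M_j(\lambda)$ is
\begin{equation}\label{maya}
H_\lambda^{-2}\prod_{k\in M,\ k\ge j}h_ka^k\Big/
\prod_{k\notin M,\ k<j}h_ka^k .
\end{equation}
Each of these two products has as many factors as $\lambda$ has diagonal cells.

To a weight we attach the sequence $\rho^w_k=k^2w_k/w_{k-1}$ for $k\ge1$, and
$\rho^w_k=0$ for $k\le0$. Heine's formula and (P2) give
\[ \Delta_n=\sum_{k_1>\cdots>k_n\ge0}\ \prod_{i<j}(k_i-k_j)^2\prod_iw_{k_i}a^{k_i}
 =\tau_n(\rho^w;a)\prod_{k<n}k!^2w_ka^k . \]
By \eqref{hankel} we have $a_n^2=u_n(\rho^w;a)$ and
\begin{equation}\label{bil}
\tau_jD^2\tau_j-(D\tau_j)^2=\rho_j\,a\,\tau_{j+1}\tau_{j-1}
\end{equation}
for $\rho=\rho^w$ and $j\ge1$. Each coefficient of \eqref{bil} is a polynomial
identity in finitely many $\rho_i$, and for large $j$ these can take arbitrary
positive values. So \eqref{bil} holds for all $\rho$ and all $j$.

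From now on $w$ is of Painlev\'e type and $Q$ is as in (d). We say that $\rho$
\emph{satisfies} $Q$ if $Q(u_j,Du_j,\ldots,D^du_j)=0$ for all $j\in\Z$. This is
a family of polynomial equations, each in finitely many $\rho_i$. Each of them
holds for $\rho_i=\rho^w_{n+i}$ when $n$ is large.

The next lemma comes from Hurwitz's recursion for power series solutions of
algebraic differential equations \cite{Hurwitz}.

\begin{lemma}\label{poles}
Let $\rho$ be a sequence of nonzero elements which satisfies $Q$, and let $F_0$
be a subfield containing the coefficients of $Q$. Put
\[ W_k^\pm=\rho_{\pm1}\rho_{\pm2}\cdots\rho_{\pm k},\qquad
 \Lambda_k=F_0[\rho_0,W_1^+,W_1^-,\ldots,W_k^+,W_k^-]. \]
Then there are an integer $e$ and a polynomial $\Pi\in\Lambda_e[x]$ such that
\[ \Pi(k)\ne0\quad\text{and}\quad \Pi(k)\,W_k^\pm\in\Lambda_{k-1}
 \qquad\text{for all }k>e . \]
In particular, every $W_k^\pm$ lies in the fraction field of $\Lambda_e$.
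\end{lemma}

\begin{proof}
Write $y=\tau_1=\sum_ky_ka^k$. We split a partition into the hooks of its
diagonal cells. A hook with arm $\alpha$ and leg $\beta$ contributes
$W^+_{\alpha+1}$ to the product in \eqref{tau} if $\beta=0$, and
$\rho_0W^-_{\beta-1}W^+_{\alpha+1}$ if $\beta\ge1$, where $W_0^-=1$. Among the
partitions of $k$ only the single row has $\alpha+1=k$. Therefore
\begin{equation}\label{lead}
y_k-W_k^+/k!^2\in\Lambda_{k-1}.
\end{equation}

Clearing denominators in the equation for $u_1$ shows that $y$ satisfies a
nontrivial polynomial equation $G(y,Dy,\ldots)=0$ over $F_0$. Take $G$ of least
degree, and let $G_i$ be its partial derivative with respect to $D^iy$,
evaluated at $y$. The series $G_i$ are not all zero. Let $c$ be the smallest of
their orders at $a=0$, and put $\Pi^+(x)=\sum_ix^i\,[a^c]G_i\ne0$.

Let $y_{<k}$ be the sum of the terms of $y$ of degree less than $k$. By Taylor's
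formula,
\[ G(y_{<k},Dy_{<k},\ldots)=-\sum_iG_i\,D^i(y-y_{<k})+O(a^{2k}). \]
For $k>c$ the coefficient of $a^{k+c}$ is $-\Pi^+(k)y_k$ on the right, and on
the left it lies in $\Lambda_{k-1}$. By \eqref{lead} we get
$\Pi^+(k)W_k^+\in\Lambda_{k-1}$ for large $k$. In the same way $\tau_{-1}$ gives
a polynomial $\Pi^-$ for $W_k^-$. Take $\Pi=\Pi^+\Pi^-$ and $e$ large enough.
\end{proof}

\subsection{Quotients of holonomic sequences}\label{sec:hol}

\begin{proposition}\label{inter}
Let $w$ be of Painlev\'e type and satisfy {\rm(R1)}. Then there are $m\ge1$ and
rational functions $r_i$, indexed by $i\in\Z/m\Z$, such that
\begin{equation}\label{interlace}
w_{k+m}=r_k(k)\,w_k\qquad\text{for all large }k.
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{PV} to $w^{(1)}$ and $w^{(2)}$. Put $S=T^m$ and let $K$ be
the fraction field of $\cR_0$. The absence of $S$-stable ideals has three
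consequences.
\begin{itemize}
\item $\cR_0$ is normal, since the conductor of its normalization is stable.
\item No prime of height one has a finite orbit, since the intersection of the
orbit would be stable.
\item The fixed field of $S$ in $K$ is $\C$. Indeed, the ideal of denominators
of a fixed element is stable, so the element lies in $\cR_0$ and is an
eventually constant sequence on $m\N$.
\end{itemize}
Put
\[ \omega_j=\frac{\iota\,T^jw^{(1)}}{\iota\,T^jw^{(2)}}\in K^*,\qquad
 \rho_j=(\nu+j)^2\frac{\omega_j}{\omega_{j-1}} . \]
Then $S\omega_j=\omega_{j+m}$, and clearing denominators shows that $\rho$
satisfies $Q$. We take $\Pi$ from Lemma~\ref{poles}, with $F_0=\C$.

\smallskip\noindent\emph{Step 1: every $\omega_j$ is a unit of $\cR_0$.}
Suppose not. Then the valuation $v$ of some prime of height one is nonzero on
some $\omega_j$. The valuations $v_s=v\circ S^{-s}$, $s\in\Z$, are trivial on
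$\C(\nu)$ and belong to distinct primes. So a given element of $K^*$ has $v_s=0$
for all but finitely many $s$. In particular $v(\omega_j)\ne0$ for only finitely
many $j$. We have
\[ v_s(W_k^+)=v(\omega_{k-sm})-v(\omega_{-sm}),\qquad
 v_s(W_k^-)=v(\omega_{-1-sm})-v(\omega_{-k-1-sm}). \]

If some $v(\omega_i)$ is negative, take the smallest such $i$, put $k=i+sm$ and
let $s\to+\infty$. Then $v_s\ge0$ on $\Lambda_{k-1}$ and $v_s(W_k^+)<0$.
Otherwise take the largest $i$ with $v(\omega_i)>0$, put $k=-i-1-sm$ and let
$s\to-\infty$. Then $v_s\ge0$ on $\Lambda_{k-1}$ and $v_s(W_k^-)<0$. In both
cases Lemma~\ref{poles} gives $v_s(\Pi(k))>0$.

Let $\mathfrak a$ be the set of $G\in K[x]$ such that $v_s(G(s))>0$ for all $s$
sufficiently far in the chosen direction. It is an ideal, and we have just seen
that it is not zero. Extend $S$ to $K[x]$ by $Sx=x-1$. Since
$v_{s+1}((SG)(s+1))=v_s(G(s))$, we have $S\mathfrak a=\mathfrak a$. So $S$ fixes
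the monic generator $G$ of $\mathfrak a$. It also fixes $x+\nu/m$, and therefore
$G$ is a polynomial in $x+\nu/m$ with complex coefficients. But then
$G(s)\in\C(\nu)^*$ and $v_s(G(s))=0$ for all $s$, a contradiction.

\smallskip\noindent\emph{Step 2: the units.}
What remains is the known description of holonomic sequences with holonomic
reciprocal \cite[Ch.~4]{vdPS}, for which we give a short argument. Embed
$\operatorname{Spec}\cR_0$ as an open subset of a normal projective variety over
$\C(\nu)$. The elements $S^i\omega_j^{\pm1}$, $i\ge0$, span a finite-dimensional
space over $\C(\nu)$. So their divisors, which lie on the boundary, have bounded
multiplicities. Two of the $S^i\omega_j$ therefore have the same divisor, and
$S^l\omega_j/\omega_j$ is algebraic over $\C(\nu)$ for some $l\ge1$.

The algebraic closure of $\C(\nu)$ in $K$ is a finite extension stable under
$S$. Its set of finite branch points is invariant under $\nu\mapsto\nu+m$, hence
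empty, so the extension is trivial. Thus $S^l\omega_j/\omega_j\in\C(\nu)$.
Choosing one $l$ for $j=0,\ldots,m-1$ and replacing $m$ by $lm$ gives
\eqref{interlace}.
\end{proof}

\subsection{A deformation obtained modulo $p$}\label{sec:def}

Modulo a prime $p$, the quantity $z=a^p/p^2$ is a constant for $D$. This turns a
single solution of $Q$ into a family of solutions depending on $z$. By (P1), the
series \eqref{tau} make sense in characteristic $p$ up to degree $p-1$.

\begin{lemma}\label{frob}
Let $\cO$ be an integral domain of characteristic zero containing the
coefficients of $Q$. Let $h_j$, $j\in\Z$, be units of $\cO$ such that
$\rho_j=h_j/h_{j-1}$ satisfies $Q$. Let $\chi$ be a homomorphism from $\cO$ to a
field $L$ of characteristic $p$. Put
\[ \gamma^{(n)}_l=\chi\Bigl(\frac{h_{n+lp}}{h_{n+(l-1)p}}\Bigr),\qquad
 \hat h_n=\chi(h_n)\,\phi(\gamma^{(n)};z)\in L[z]/(z^p). \]
Then $\hat\rho_n=\hat h_n/\hat h_{n-1}$ satisfies $\chi(Q)$ modulo $(a^p,z^p)$.
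\end{lemma}

\begin{proof}
We may assume that the integers prime to $p$ are units of $\cO$. Work modulo
$a^{p^2}$, and let $\cB$ be the $\cO$-span of the elements $a^iz^l$,
$0\le i,l<p$, where $z=a^p/p^2$. This is a ring, isomorphic to
$\cO[a,z]/(a^p-p^2z,\,z^p)$, and $D(a^iz^l)=(i+lp)a^iz^l$. So $\chi$ extends to
a homomorphism
\[ \cB\longrightarrow L[a,z]/(a^p,z^p) \]
under which $D$ becomes $a\,\partial/\partial a$.

If $|\lambda|=i+lp$ with $0\le i,l<p$, then $p^{l+1}$ does not divide
$H_\lambda$, by (P1). Hence $\tau_j$ belongs to $\cB$, and it is a unit there.
Let $\bar\tau_j(a,z)$ be its image and put $\theta_j(z)=\bar\tau_j(0,z)$. The
elements $\bar\tau_j/\theta_j$ are equal to $1$ at $a=0$. They satisfy
\eqref{bil} with $\rho_j$ replaced by
\[ \rho_j'=\chi(\rho_j)\,\theta_{j+1}\theta_{j-1}/\theta_j^2 . \]
Equation \eqref{bil} expresses $k^2$ times the coefficient of $a^k$ through
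lower coefficients, and $k$ is invertible for $0<k<p$. Therefore
$\bar\tau_j/\theta_j=\tau_j(\rho';a)$. So the image of $u_j(\rho;a)$ is
$u_j(\rho';a)$, and $\rho'$ satisfies $\chi(Q)$ modulo $(a^p,z^p)$.

It remains to compute $\theta_j$. A partition of $lp$, with $l<p$, enters with
the factor $z^lp^{2l}/H_\lambda^2$. This is nonzero in $L$ only if $l$ hook
lengths are divisible by $p$, which is the case of equality in (P3). The product
of these hook lengths is then $p^l\prod_nH_{\mu^{(n)}}$.

The product of the other hook lengths is $\pm1$ modulo $p$. Indeed, by (P2) and
Wilson's theorem, this product modulo $p$ depends, up to sign, only on the
multiset of residues of the $k_i$. By (P3) this multiset is the same as for the
empty partition when $N$ is large. Formula \eqref{maya} now factors over the
residue classes modulo $p$, and we obtain
\[ \theta_j(z)=\prod_{n=j}^{j+p-1}\tau_0(\gamma^{(n)};z). \]
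Since $\tau_0(\gamma^{(j+p)};z)=\tau_1(\gamma^{(j)};z)$, it follows that
$\theta_{j+1}/\theta_j=\phi(\gamma^{(j)};z)$. Thus $\rho'=\hat\rho$.
\end{proof}

We now return to characteristic zero. Assume \eqref{interlace} and put
$g_i(x)=r_i(x)(x+1)^2\cdots(x+m)^2$ for $i\in\Z/m\Z$. Let $C\subset\C$ be the
ring generated by the coefficients of $Q$, the zeros and poles of the $g_i$, and
the leading coefficients of the $g_i$ together with their inverses. Let $F_0$ be
the fraction field of $C$.

\begin{lemma}\label{lift}
There are a finitely generated extension $F_1$ of the rational function field
$F_0(\nu)$ and elements $h_{n,l},N_i\in F_1^*$, for $n,l\in\Z$ and
$i\in\Z/m\Z$, with the following properties. They satisfy
\begin{equation}\label{hrel}
h_{n+m,l}=g_{n+l}(\nu+n)\,h_{n,l},\qquad h_{n,l+m}=N_{n+l}\,h_{n,l}.
\end{equation}
If $\gamma^{(n)}_l=h_{n,l}/h_{n,l-1}$ and
$\hat h_n=h_{n,0}\,\phi(\gamma^{(n)};z)\in F_1[[z]]$, then the sequence
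$\hat\rho_n=\hat h_n/\hat h_{n-1}$ satisfies $Q$.
\end{lemma}

\begin{proof}
Divide $\cS$ by a maximal ideal which does not contain the indicator of $m\N$.
The quotient is a field containing $\C(\nu)$. The images $\rho_j$ of the
sequences $(\rho^w_{n+j})_n$ are nonzero and satisfy $Q$. Define $h_j$ by
$h_0=1$ and $h_j=\rho_jh_{j-1}$. By \eqref{interlace},
\begin{equation}\label{hstep}
h_{j+m}=g_j(\nu+j)\,h_j,\qquad j\in\Z .
\end{equation}
Let $\cO_0=C[\nu,h_1^{\pm1},\ldots,h_{m-1}^{\pm1}]$. Let $\cO$ be obtained from
$\cO_0$ by inverting all $\nu+j-\alpha$, where $j\in\Z$ and $\alpha$ is a zero
or pole of some $g_i$. All $h_j$ are units of $\cO$.

Let $y$ be a nonzero element of $\cO_0$. By \cite[Prop.~5.23]{AM} there is a
nonzero $y'\in C[\nu]$ with the following property: every homomorphism from
$C[\nu]$ to an algebraically closed field which does not annihilate $y'$ extends
to $\cO_0$ without annihilating $y$. By the same result, for each large prime
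$p$ there is a homomorphism $C\to\overline{\mathbb F}_p$ which does not
annihilate the leading coefficient of $y'$. We send $\nu$ to an element
transcendental over $\overline{\mathbb F}_p$. Then no $\nu+j-\alpha$ is
annihilated, and we obtain a homomorphism $\chi$ from $\cO$ to a field of
characteristic $p$ with $\chi(y)\ne0$.

Enumerate the nonzero elements of $\cO_0$. By Dirichlet's theorem we can choose
primes $p_s\to\infty$ with $p_s\equiv1\pmod m$, and homomorphisms
$\chi_s:\cO\to L_s$ to fields of characteristic $p_s$ which annihilate none of
the first $s$ elements. Together they embed $\cO$ in a nonprincipal ultraproduct
of the $L_s$, which is a field of characteristic zero. In this field let
$h_{n,l}$ be the class of $\chi_s(h_{n+lp_s})$, and let $N_i$ be the class of
$\prod_{t=0}^{p_s-1}\chi_s(g_i(\nu+t))$. Then \eqref{hstep} gives \eqref{hrel}.
It follows that these elements generate a finitely generated extension $F_1$ of
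$F_0(\nu)$.

Finally, a given coefficient of $Q(u_j(\hat\rho;a),\ldots)$, as a series in $a$
and $z$, is a polynomial over $\mathbb Q$ in the coefficients of $Q$ and
finitely many $h_{n,l}^{\pm1}$. By Lemma~\ref{frob} it vanishes in $L_s$ for all
large $s$. So it vanishes in $F_1$.
\end{proof}

\subsection{Interlacings of hypergeometric weights}\label{sec:int}

\begin{proposition}\label{equal}
If $w$ is of Painlev\'e type and satisfies \eqref{interlace}, then all $r_i$ are
equal.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{poles} to the sequence $\hat\rho$ of Lemma~\ref{lift}. So
now
\[ W_k^+=\hat h_k/\hat h_0,\qquad W_k^-=\hat h_{-1}/\hat h_{-k-1}, \]
and $\Pi=\Pi(x;z)$ has coefficients in $F_1[[z]]$. We show first that the ratios
$g_i/g_0$ are constant, and then that the constants are equal to one.

\smallskip\noindent\emph{Step 1: the ratios are constant.}
Suppose not. Among the points at which the order of $g_i$ depends on $i$, let
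$\alpha$ have the smallest real part. The sequence
$\kappa_i=\operatorname{ord}_\alpha g_i$, $i\in\Z$, is periodic and not constant.

For each $n$ choose a discrete valuation $v$ of $F_1$, with rational values,
which is trivial on $F_0$ and has $v(\nu+n-\alpha)=1$. To do this, fix a
transcendence basis $y$ of $F_1$ over $F_0(\nu)$, take the valuation of the
prime element $\nu+n-\alpha$ of $F_0[\nu,y]$, and extend it to $F_1$. A given
element of $F_1^*$ is a unit for all large $n$, because the nonzero coefficients
of its minimal polynomial over $F_0(\nu,y)$ are.

Let $n$ be so large that all $N_i$, and all $h_{i,l}$ with $|i|\le e+m$ and
$0\le l<m$, are units. By \eqref{hrel} these $h_{i,l}$ are then units for all
$l$. Hence $\hat h_i$ is a unit of $\cO_v[[z]]$ for $|i|\le e+m$, where $\cO_v$
is the valuation ring, and $\Lambda_e\subset\cO_v[[z]]$. By Lemma~\ref{poles}
applied to $W^+_{n+m}$, there are nonzero $G_0,G_1\in\cO_v[[z]]$ with
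\begin{equation}\label{quot}
G_0\,\tau_1(\gamma^{(n+m)};z)=G_1\,\tau_0(\gamma^{(n+m)};z).
\end{equation}
On the other hand, \eqref{hrel} and the choice of $\alpha$ give
\begin{equation}\label{val}
v(h_{n+m,l})=\sum_{0\le s\le n/m}\operatorname{ord}_{\alpha-sm}g_{n+l}
=\kappa_{n+l}+\text{(a number independent of $l$)}.
\end{equation}

For $t>0$ put $v_t(\sum y_kz^k)=\min_k(v(y_k)+kt)$. This is the Gauss valuation
on the ring of series with $v(y_k)+kt\to\infty$. That ring contains
$\cO_v[[z]]$. It also contains the two tau functions in \eqref{quot}, since by
\eqref{maya} and \eqref{val} the coefficient of the term belonging to $\lambda$
has valuation $O(\sqrt{|\lambda|})$.

Let $t$ be irrational and put $E_k=\kappa_k+kt$. These numbers are distinct and
tend to $\pm\infty$ as $k\to\pm\infty$. List them in increasing order as
$\varepsilon_j$, $j\in\Z$, with the labels chosen so that
$\{k:E_k<\varepsilon_j\}$ has charge $j$. By periodicity,
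$\varepsilon_{j+m}=\varepsilon_j+mt$. By \eqref{maya} and \eqref{val}, the
values of $v_t$ on the terms of $\tau_j(\gamma^{(n+m)};z)$ are the numbers
\[ \sum_{k\in M,\ k\ge n+j}E_k-\sum_{k\notin M,\ k<n+j}E_k , \]
where $M$ runs through the sets of charge $n+j$. The minimum is attained only at
$M=\{k:E_k<\varepsilon_{n+j}\}$, so it is equal to $v_t(\tau_j)$. Therefore
\eqref{quot} gives
\[ \varepsilon_n-E_n=v_t(\tau_1)-v_t(\tau_0)=v_t(G_1)-v_t(G_0). \]

Since $v$ is discrete, a nonzero series $\sum y_kz^k$ in $\cO_v[[z]]$ has a
first coefficient $y_k$ of least valuation, and its $v_t$ is $v(y_k)+kt$ for all
small $t$. Hence there are $c_n\in\mathbb Q$ and $d_n\in\Z$ such that
\[ \varepsilon_n=c_n+d_nt\qquad\text{for all small irrational }t>0 . \]
We have shown this for every large $n$. By periodicity it holds for all
$n\in\Z$, with one common range of $t$. Letting $t\to0$ in
$\varepsilon_n<\varepsilon_{n+1}\le\varepsilon_n+mt$ shows that all $c_n$ have
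the same value $c$. Each $\kappa_k+kt$ is one of the $\varepsilon_n$, and $t$ is
irrational, so $\kappa_k=c$ for all $k$. This is a contradiction.

\smallskip\noindent\emph{Step 2: the constants are equal to one.}
The constants $q_i=g_i/g_{i-1}$ are positive, because $w$ is positive, and
$q_1\cdots q_m=1$. Suppose that they are not all $1$. Then $q=\max_iq_i>1$, and
we can fix $n\ge0$ with $q_n=q>q_{n+1}$.

Embed $F_1$ in $\C$ over $F_0$. By \eqref{hrel}, for fixed $i$ the numbers
$|h_{i,l}|^{\pm1}$ grow at most exponentially in $|l|$. So by \eqref{maya} and
(P1) the sums $\tau_j(\gamma^{(i)};z)$ converge absolutely for all $z$, and all
$\hat h_i$ are meromorphic in $\C$. Fix a disc $|z|\le\delta$ on which
$\hat h_0^{\pm1}$ and the generators of $\Lambda_e$ are analytic. By
Lemma~\ref{poles} and induction on $k$, a pole of $W_k^\pm$ in this disc is a
zero of $\Pi(i;\cdot)$ for some $e<i\le k$.

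Write $\Pi=z^c\tilde\Pi$ with $\tilde\Pi(x;0)\not\equiv0$, and let $d'$ be the
degree of $\Pi$ in $x$. For large $i$ the number $|\tilde\Pi(i;0)|$ is bounded
away from zero, while $\tilde\Pi(i;z)-\tilde\Pi(i;0)=O(i^{d'}|z|)$ uniformly in
the disc. For the finitely many other $i>e$ the function $\Pi(i;\cdot)$ is not
identically zero. Since $W_k^+$ is analytic at $0$, there is a $\delta'>0$ such
that
\begin{equation}\label{free}
W_k^+\ \text{has no pole in}\ |z|<\delta'k^{-d'},\qquad k\ge1 .
\end{equation}

Now \eqref{hrel} gives
$q^{-s}\gamma_l^{(n+sm)}=(q_{n+l}/q)^s\gamma_l^{(n)}$. As $s\to\infty$ this
tends to a sequence $\gamma^*$ with $\gamma^*_0\ne0$ and
$\gamma_1^*=\gamma_{1-m}^*=0$. By dominated convergence,
\[ \tau_j(\gamma^{(n+sm)};q^{-s}\zeta)\longrightarrow\tau_j(\gamma^*;\zeta) \]
locally uniformly in $\zeta$. Here $\tau_1(\gamma^*;\zeta)=1$. Only single
columns of length less than $m$ contribute to
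$\tau_0(\gamma^*;\zeta)=1+\gamma_0^*\zeta+\cdots$, so this is a nonconstant
polynomial and has a zero $\zeta_0$. Hence for large $s$ the function
$\hat h_{n+sm}$, and with it $W^+_{n+sm}$, has a pole at a point
$q^{-s}(\zeta_0+o(1))$. This contradicts \eqref{free}.
\end{proof}

Propositions~\ref{inter} and~\ref{equal} prove Theorem~\ref{main} for the
weights which satisfy (R1).

\subsection{The other regular weights}

Suppose that (R2) holds. Since $b_0=Df/f$ is a solution of $Q=0$, the function
$f$ satisfies an algebraic differential equation. By Theorem~\ref{ADH} it is
rational. So $w$ is holonomic, and the previous case applies.

Suppose that (R3) holds. Put $\rho_j=(x+j)^2\psi(x+j)$, in the field of
functions which are meromorphic in some right half-plane. By Carlson's theorem,
an analytic function of polynomial growth in such a half-plane is zero if it
vanishes at all large integers. Hence $\rho$ satisfies $Q$, and
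Lemma~\ref{poles} gives $\rho_{-e-1}\in\C(\rho_{-e},\ldots,\rho_e)$. This
identity continues $\psi$ meromorphically one unit to the left and, by
repetition, to the whole plane. The continuation agrees with $\psi$ on the slit
domain, which is connected, so it has polynomial growth for $|x|>x_0$. Thus
$\psi$ is rational, and \eqref{pearson} holds with $m=1$. This completes the
proof of Theorem~\ref{main}. Corollary~\ref{cor} restates the failure of
condition (b). \qed

\section{Discussion}

For a regular weight, Theorem~\ref{main} reduces the existence of a Painlev\'e
type equation to an inspection of the ratios $w_{k+m}/w_k$. We list some cases.

\begin{enumerate}
\item The following weights are of Painlev\'e type.
\begin{enumerate}
\item All hypergeometric weights, among them $1/(k!)^3$ and
$(\gamma)_k(\beta)_k/(k!)^2$, which are singled out in \cite{FVA}.
\item The same weights multiplied by a positive periodic sequence, or changed at
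finitely many points.
\end{enumerate}
\item The following weights are not of Painlev\'e type.
\begin{enumerate}
\item The mixture $(1+2^k)/k!$ of two Charlier weights, and the mixture
$1/k!+1/(k!)^2$ of a Charlier and a generalized Charlier weight.
\item The weight $\sinh(2\gamma(k+1))$, $\gamma>0$. Up to elementary factors,
its Hankel determinants are the partition functions of the ferroelectric
six-vertex model with domain wall boundary conditions \cite{ZJ}. Each $a_n^2$ is
a rational function of $a$, but these functions satisfy no differential
equations of bounded order and degree.
\item The weight $1/(k!)^s$, $s>0$, unless $s$ is an integer.
\item The weight equal to $1$ for even $k$ and to $k$ for odd $k$. It is
hypergeometric on each half of a bi-lattice, but the two Pearson equations are
different.
\end{enumerate}
\end{enumerate}

We have not proved the converse for arbitrary weights. Theorem~\ref{equiv},
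Lemmas~\ref{poles} and~\ref{frob} and Proposition~\ref{equal} do not assume
regularity, so what is missing is a derivation of \eqref{interlace} without it.
We conjecture that every weight of Painlev\'e type is semi-classical.

Two further problems seem natural. The first is to treat the bi-lattices
$\N\cup(\N+1-\beta)$ for arbitrary $\beta$, where the expansion at $a=0$
contains non-integer powers. The second is the converse of Magnus's results for
continuous weights $w(x)e^{tx}$ with $w$ holonomic. The proof of
Theorem~\ref{equiv} uses only the Toda system and analyticity, so it applies to
both. The remaining arguments depend on the expansion \eqref{tau}.

\end{document}
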